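\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sm}{\setminus}
\newcommand{\polyn}{\cdot n^{\Oh(1)}}
\newcommand{\ETH}{\textsf{ETH}\xspace}
\newcommand{\banner}{\textsf{banner}\xspace}
\newcommand{\pb}{\textsc{$\F$-M-Deletion}\xspace}

\title{Hitting collections of minors on bounded treewidth graphs:\\
a dichotomy via graph covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a finite collection $\F$ of graphs, \pb asks whether deleting at most $k$
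vertices from an $n$-vertex graph can destroy all its minors in $\F$. Baste,
Sau, and Thilikos solved this problem in time $2^{\Oh(\tw\log\tw)}\polyn$ on
graphs of treewidth $\tw$. When $\F$ consists of \emph{one connected} graph,
they also determined, under the \ETH, whether time $2^{\Oh(\tw)}\polyn$ is
possible. We remove each of these two restrictions. For every collection of
connected graphs, the optimal dependence is $2^{\Theta(\tw)}$ if the
$\F$-minor-free graphs are closed under covers that preserve triangles, and it
is $2^{\Theta(\tw\log\tw)}$ otherwise. For one graph $H$, connected or not,
the first case holds exactly when every component of $H$ is a minor of the
\banner other than $P_5$. For arbitrary finite collections, we classify the
vertex-weighted problem, and the unweighted problem up to an additive constant
in the optimum.

\medskip\noindent
\textbf{Keywords}: parameterized complexity; graph minors; treewidth; graph
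covers; dichotomy; Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

In this article a \emph{collection} is a finite non-empty set $\F$ of graphs,
each having at least one edge.\footnote{Excluding an edgeless graph leaves
only finitely many graphs, and the deletion problem is then polynomial.} It is
\emph{connected} if all its graphs are connected. We write $\exc(\F)$ for the
class of graphs with no minor in $\F$, and $\mm_\F(G)$ for the least size of a
set $S\subseteq V(G)$ with $G\sm S\in\exc(\F)$. Given $G$ and $k$, the \pb
problem asks whether $\mm_\F(G)\le k$. We study how its running time, for
fixed $\F$, depends on the treewidth $\tw$ of the $n$-vertex input graph.

Two behaviors are known. \textsc{Feedback Vertex Set} has
\emph{single-exponential} algorithms, running in time
$2^{\Oh(\tw)}\polyn$~\cite{CutCount,Rank,RepSets}. In contrast, \textsc{Vertex
Planarization} has no algorithm in time $2^{o(\tw\log\tw)}\polyn$ under the
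Exponential Time Hypothesis (\ETH)~\cite{Pilipczuk}.

Baste, Sau, and Thilikos proved that time $2^{\Oh(\tw\log\tw)}\polyn$ suffices
for every collection~\cite{IV}. They also obtained a dichotomy for $\F=\{H\}$
with $H$ connected~\cite{II,III}. The optimal dependence is $2^{\Theta(\tw)}$
if $H\ne P_5$ is a minor of the \banner (a $4$-cycle with a pendant edge), and
it is $2^{\Theta(\tw\log\tw)}$ otherwise. Here and below, the lower bound
implicit in $\Theta$ assumes the \ETH. For larger connected collections, they
proved the superexponential lower bound when every member has a block with at
least five edges~\cite[Theorem~3]{III}. The complexity of a collection cannot
be read off from that of its members. For instance, the diamond and the
butterfly are both hard, but excluding the two of them gives
\textsc{Pseudoforest Deletion}, which is single-exponential~\cite{Pseudo}.

\medskip\noindent
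\textbf{Our results and techniques}. A graph $\tilde J$ is a \emph{triangular
cover}~\cite{Covers} of a graph $J$ if there is a map
$\varphi\colon V(\tilde J)\to V(J)$ that, for every vertex $v$, restricts to
an isomorphism from $\tilde J[N[v]]$ onto $J[N[\varphi(v)]]$. Thus $C_8$ is a
triangular cover of $C_4$, while $C_6$ is not one of $C_3$. This notion
determines the complexity of every connected collection.

\begin{theorem}\label{thm:connected}
For every connected collection $\F$, the complexity of \pb is
\begin{itemize}
\item $2^{\Theta(\tw)}\polyn$, if $\exc(\F)$ is closed under taking triangular
covers, and
\item $2^{\Theta(\tw\log\tw)}\polyn$, otherwise.
\end{itemize}
\end{theorem}

For example, $P_5$ is exceptional because $\exc(\{P_5\})$ contains $C_4$ but
not $C_8$. We also settle the case of one graph that need not be connected.

\begin{theorem}\label{thm:single}
For every graph $H$ with at least one edge, the complexity of
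\textsc{$\{H\}$-M-Deletion} is
\begin{itemize}
\item $2^{\Theta(\tw)}\polyn$, if every component of $H$ is a minor of the
\banner other than $P_5$, and
\item $2^{\Theta(\tw\log\tw)}\polyn$, otherwise.
\end{itemize}
\end{theorem}

Arbitrary collections call for covers in which some vertices are not copied. A
\emph{ring} is a graph $L$ with a partition of $V(L)$ into
$Q,\{r\},\{c\},U,U'$ such that $r$ and $c$ are non-adjacent, no edge joins $U$
to $U'$, and each of the two \emph{sides} $L[U\cup\{r,c\}]$ and
$L[U'\cup\{r,c\}]$ contains an $(r,c)$-path. The set $Q$, which may be empty,
is the \emph{anchor}. The \emph{opening} of $L$ is obtained by adding a vertex
$r^+$ and replacing every edge $\{u,r\}$ with $u\in U$ by $\{u,r^+\}$.

For a permutation $\sigma$ of $\{1,\dots,b\}$, the graph $L(\sigma)$ is
obtained from $b$ copies of the opening by identifying their anchors and, for
every $j$, identifying $r^+$ in copy $j$ with $r$ in copy $\sigma(j)$. If
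$\sigma$ consists of $p$ cycles of length $m$, we write $L^{p,m}$ for
$L(\sigma)$. In particular, $L^{p,1}$ consists of $p$ copies of $L$ sharing
the anchor. A minor-closed class $\G$ is \emph{stable} if every ring $L$
satisfies
\[
L^{p,1}\in\G\ \text{ for all } p\ge1
\quad\Longrightarrow\quad
L^{p,m}\in\G\ \text{ for all } p,m\ge1 .
\]
In \textsc{Weighted} \pb, vertices have non-negative integer weights, the
bound $k$ applies to the weight of $S$, and $n$ stands for the input length.

\begin{theorem}\label{thm:weighted}
Let $\F$ be any collection. If $\exc(\F)$ is stable, then \textsc{Weighted}
\pb has complexity $2^{\Theta(\tw)}\polyn$. Otherwise, under the \ETH, it has
no algorithm in time $2^{o(\tw\log\tw)}\polyn$, even if all but a constant
number of vertices have weight one.
\end{theorem}

A \emph{transversal} of $\F$ is a connected collection $\F'$ obtained by
choosing from every graph of $\F$ one component with at least one edge. Note
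that $\exc(\F')\subseteq\exc(\F)$. We call $\F'$ \emph{maximal} if $\exc(\F')$
is inclusion-wise maximal among the classes obtained in this way.

\begin{theorem}\label{thm:additive}
Let $\F$ be any collection. If $\exc(\F')$ is closed under triangular covers
for every maximal transversal $\F'$, then $\mm_\F(G)$ can be approximated
within an additive constant in time $2^{\Oh(\tw)}\polyn$. Otherwise, under the
\ETH, no additive constant can be achieved in time $2^{o(\tw\log\tw)}\polyn$.
\end{theorem}

All our algorithms are deterministic and follow from Lemma~\ref{lem:algo}. We
show that, after deleting boundedly many vertices from a graph of a stable
class, every component has at most one induced cycle of length at least four.
Cutting these cycles open gives chordal graphs, which can be encoded by
labeled trees. Dynamic programming can verify everything about this encoding,
except that each cut is closed on itself. Closing the cuts in another way
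produces a cover, which is again a solution.

The superexponential lower bounds follow from one reduction,
Lemma~\ref{lem:hard}, and they hold even with treedepth in place of treewidth.
The reduction stores truth assignments as permutations. These are chosen so
that any disagreement creates a cover of large degree.

\medskip\noindent
\textbf{Related work and discussion}. Bonnet, Brettell, Kwon, and
Marx~\cite{Bonnet} identified chordality as the source of single-exponential
algorithms for deletion to bounded blocks or components; see
also~\cite{Wlodarczyk} for deletion to chordal graphs. To verify acyclicity we
use the linear-algebraic method of~\cite{Rank,RepSets}. Our reduction builds
on those of~\cite{Bonnet,III}, which rest on the permutation problems of
Lokshtanov, Marx, and Saurabh~\cite{LMS}. From~\cite{Bonnet,III} we take the
completely joined choice gadgets and the separators made of row and column
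vertices. Filling the gadgets with cliques, and attaching many of them to a
common vertex, also appear in~\cite{III}. Repeating a construction in order to
absorb errors is a device used in~\cite{Known}. In another direction, Lee,
Sharma, and Wiederrecht~\cite{LSW} recently studied whether the
superexponential bounds persist for the feedback vertex set and vertex cover
numbers.

We do not classify the exact unweighted problem for all collections. The cases
left open have several graphs, one of them disconnected, and in all of them
Theorem~\ref{thm:additive} gives the optimum up to an additive constant.
Proposition~\ref{prop:example} shows that stability is not the right criterion
there.

\medskip\noindent
\textbf{Organization of the paper}. Section~\ref{sec:prelim} collects the
tools. Section~\ref{sec:algo} contains the algorithm and
Section~\ref{sec:lower} the reductions. The four theorems are derived in
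Section~\ref{sec:proofs}, and Section~\ref{sec:concl} discusses what remains
open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs}. Graphs are finite and simple, and
$[b]=\{1,\dots,b\}$. We write $J+J'$ for a disjoint union and $tJ$ for $t$
disjoint copies of $J$. A \emph{hole} is an induced cycle of length at least
four, and a graph without holes is \emph{chordal}. A chordal graph has a
\emph{perfect elimination ordering} ending in any prescribed vertex, that is,
an ordering in which the later neighbors of each vertex form a clique. If the
graph is connected, only the last vertex has no later neighbor.

Throughout, $\F$ is fixed, $\G=\exc(\F)$, and $h=\max_{H\in\F}|V(H)|$. Hence
$K_h,K_{h,h}\notin\G$. If $\F$ is connected, then $\G$ is closed under
disjoint unions. All constants may depend on $\F$.

\medskip\noindent\textbf{Treewidth}. We use the following known bounds.

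\begin{proposition}[Baste, Sau, and Thilikos]\label{prop:known}
For every collection $\F$, \pb is solvable in time
$2^{\Oh(\tw\log\tw)}\polyn$~\cite{IV}. If $\F$ is connected and the \ETH
holds, it is not solvable in time $2^{o(\tw)}\polyn$~\cite[Theorem~2]{III}.
\end{proposition}

A tree decomposition of width $\Oh(\tw)$ can be computed in time
$2^{\Oh(\tw)}\cdot n$~\cite{Approx}. The graphs excluding a fixed planar minor
have bounded treewidth~\cite{GMV}. The next lemma uses the standard packing
argument of~\cite{GMV}.

\begin{lemma}\label{lem:EP}
Let $H$ have components $H_1,\dots,H_s$, and let $Y$ be an $H$-minor-free
graph of treewidth less than $w$. For some $i$, the graph $Y$ can be made
$H_i$-minor-free by deleting at most $(s-1)w$ vertices.
\end{lemma}

\begin{proof}
We use induction on $s$. We may assume that every $H_i$ is a minor of $Y$, so
$s\ge2$. Take a rooted tree decomposition with bags $B_t$ of size at most $w$,
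and let $V_t$ be the union of the bags at or below $t$. Choose a deepest node
$t$ such that $Y[V_t]$ has some $H_j$ as a minor. Each component of
$Y[V_t]\sm B_t$ lies in $V_{t'}$ for a child $t'$ of $t$, so it has no $H_i$
as a minor. The graph $Y\sm V_t$ excludes $H\sm V(H_j)$. Apply induction to
it, and delete $B_t$ as well.
\end{proof}

\noindent\textbf{Types}. Fix $q$ such that membership in $\G$ is expressed by
a monadic second-order (MSO) sentence of quantifier rank at most $q$. A
\emph{boundaried graph} is a graph with a tuple of distinct vertices, its
\emph{boundary}. Its \emph{type} is the set of MSO sentences of rank at most
$q$ that it satisfies, with the boundary vertices as constants. To \emph{cap}
a number $x$ at $d$ is to replace it by $\min\{x,d\}$. We use the following
standard facts; see~\cite{CE,Libkin}.
\begin{itemize}
\item[(M1)] For each boundary size there are finitely many types, and each is
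defined by an MSO sentence.
\item[(M2)] Suppose that a graph is assembled from boundaried graphs by taking
their disjoint union and identifying boundary vertices. Replacing a piece by
another of the same type does not affect membership in $\G$.
\item[(M3)] For each boundary size there is an integer $d$ such that the type
of a union of pieces glued along a common boundary depends only on the number
of pieces of each type, capped at $d$.
\item[(M4)] Every MSO sentence about rooted forests with labels from a finite
set is evaluated by a finite automaton of the following kind, for some $d$.
The state of a vertex is determined by its label and by the number of its
children in each state, capped at $d$. The truth value is determined by the
number of roots in each state, capped at $d$.
\end{itemize}

\noindent\textbf{Rings}. We need two basic properties of the graphs
$L(\sigma)$.

\begin{lemma}\label{lem:shorten}
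Let $L$ be a ring. If the cycle lengths of $\sigma'$ are obtained from those
of $\sigma$ by removing and shortening cycles, then $L(\sigma')$ is a minor of
$L(\sigma)$. Moreover, every anchor vertex can be taken as its own branch set.
\end{lemma}

\begin{proof}
To remove a cycle, delete its copies, except for the anchor. To shorten a
cycle, take an $(r,r^+)$-path avoiding the anchor in one of its copies.
Contract this path, and delete the other non-anchor vertices of that copy and
any surplus edges.
\end{proof}

\begin{lemma}\label{lem:simul}
Let $\G$ be stable. Let $L_1,\dots,L_t$ be rings that have the same anchor,
induce the same graph on it, and are otherwise disjoint. If
$\bigcup_i L_i^{p,1}\in\G$ for all $p$, then $\bigcup_i L_i^{p,m}\in\G$ for
all $p$ and $m$.
\end{lemma}

\begin{proof}
Fix $m$, and let
$Z_j(p)=\bigcup_{i\le j}L_i^{p,m}\cup\bigcup_{i>j}L_i^{p,1}$. Assume
inductively that $Z_{j-1}(p)\in\G$ for all $p$. Fix $p$, and let $L$ be
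obtained from $L_j$ by adding the other $t-1$ terms of $Z_j(p)$ to its anchor.
For every $p'$, the graph $L^{p',1}$ is a subgraph of
$Z_{j-1}(\max\{p,p'\})$. By stability, $Z_j(p)=L^{p,m}\in\G$.
\end{proof}

\noindent\textbf{Thin graphs}. For $i\in[3]$, let $\Theta_i$ be the union of
two $4$-cycles whose intersection is a path on $i$ vertices. Thus
$\Theta_3=K_{2,3}$. A graph is \emph{thin} if it has none of
$\Theta_1,\Theta_2,\Theta_3$ as a minor. In particular, a thin graph has no
clique on five vertices.

\begin{lemma}\label{lem:thin}
A connected thin graph $C$ has at most one hole. If it has one, then $C$ can
be given the structure of a ring with empty anchor in which $C[U]$ is
connected and both sides are connected and chordal.
\end{lemma}

\begin{proof}
Two holes in different blocks give a $\Theta_1$ minor. Suppose that two holes
lie in one block. It is well known that a $2$-connected $K_{2,3}$-minor-free
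graph is $K_4$ or outerplanar, so this block is outerplanar. The two holes
bound distinct inner faces, which are separated by a chord of the outer cycle.
Both arcs between the ends of this chord have at least two internal vertices.
This gives a $\Theta_2$ minor.

Now let $r,v,c$ be consecutive vertices of the unique hole $Z$. Let $U$ be the
vertex set of the component of $C\sm\{r,c\}$ containing $v$, and let
$U'=V(C)\sm(U\cup\{r,c\})$. The set $U$ contains no other vertex of $Z$.
Otherwise, a shortest path in $C[U]$ from $v$ to such a vertex would have an
internal vertex, and would form with $Z$ a subdivision of $K_{2,3}$. So we
have a ring with connected sides. Neither side contains $Z$, so both are
chordal.
\end{proof}

The \emph{dumbbell} consists of two disjoint $4$-cycles joined by an edge.

\begin{lemma}\label{lem:dumbbell}
Each $\Theta_i$ can be given the structure of a ring $L$ with empty anchor
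such that the dumbbell is a minor of $L^{1,2}$.
\end{lemma}

\begin{proof}
Let $U'$ consist of one vertex outside the second $4$-cycle, and let $r$ and
$c$ be its two neighbors. The side of $U$ contains the second $4$-cycle. The
two copies of this side are disjoint in the connected graph $L^{1,2}$.
\end{proof}

\section{Single-exponential algorithms}\label{sec:algo}

Let $Y$ be a graph and let $A\subseteq V(Y)$ be such that $Y\sm A$ is thin.
Let $D_1,\dots,D_t$ be the non-chordal components of $Y\sm A$, and let
$Y_0=Y\sm\bigcup_iV(D_i)$. Fixing a ring structure on $D_i$ as in
Lemma~\ref{lem:thin} makes $L_i=Y[A\cup V(D_i)]$ a ring with anchor $A$. We
call $(Y,A)$ \emph{flexible} if
\[
Y_0\cup\bigcup_{i\in[t]}L_i^{p,m}\in\G\qquad\text{for all }p,m\ge1 .
\]
We call $\G$ \emph{flexible} if there is a constant $a$ such that every
$Y\in\G$ belongs to a flexible pair $(Y,A)$ with $|A|\le a$. This section
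proves the following two lemmas.

\begin{lemma}\label{lem:flexible}
If $\G$ is stable, then it is flexible.
\end{lemma}

\begin{lemma}\label{lem:algo}
If $\G$ is flexible, then \textsc{Weighted} \pb is solvable in time
$2^{\Oh(\tw)}\polyn$.
\end{lemma}

\subsection{The structure of stable classes}

\begin{lemma}\label{lem:notheta}
If $\G$ is stable, then for each $i\in[3]$ there is an integer $t$ with
$t\Theta_i\notin\G$.
\end{lemma}

\begin{proof}
Let $\G^*$ be the minor-closed class of graphs $J$ such that $tJ\in\G$ for all
$t$. We assume that $\Theta_i\in\G^*$ and show that $\G^*$ contains all
connected graphs. This contradicts $K_h\notin\G$.

The class $\G^*$ is stable. Indeed, suppose that $L^{p,1}\in\G^*$ for all $p$.
Take $t$ disjoint copies of $L$, and use the union of their anchors as a
common anchor. Lemma~\ref{lem:simul} gives $tL^{p,m}\in\G$. Since $\G^*$ is
also closed under taking disjoint copies of a graph,
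\begin{equation}\label{eq:unroll}
L^{1,m}\in\G^*\quad\text{for every $m$ and every ring $L\in\G^*$ with empty
anchor.}
\end{equation}
By Lemma~\ref{lem:dumbbell}, the dumbbell is in $\G^*$.

A \emph{square at} a vertex $v$ is a $4$-cycle $x,r,y,c$ whose only edge to
the rest of the graph is $\{x,v\}$. A square and any anchor disjoint from it
define a ring $L$ with $U'=\{y\}$. In $L^{1,m}$, the copies of this square
form one cycle $Z$, which has an edge to each copy of $v$. Let $J_s$ be
obtained from a graph $J$ by adding $s$ squares at every vertex, and call $J$
\emph{good} if $J_s\in\G^*$ for all $s$. Applying~\eqref{eq:unroll} to a
square of the dumbbell and contracting $Z$ shows that $K_1$ is good.

Let $J$ be connected and good, and let $v\in V(J)$. Apply~\eqref{eq:unroll} to
a square at $v$ in $J_{s+1}$, and contract $Z$ to a vertex $z$. The result
consists of $m$ copies of $J_s$, with $z$ adjacent to every copy of $v$. This
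has two consequences.
\begin{itemize}
\item Take $m=2$ and contract one of the two edges at $z$. It follows that $J$
with a new pendant vertex at $v$ is good.
\item Contract all the edges at $z$. It follows that $m$ copies of $J_s$ glued
at $v$ form a graph of $\G^*$, for all $m$ and $s$.
\end{itemize}
Now let $u\in V(J)\sm\{v\}$, and let $L$ be the ring on $J_{s+1}$ defined by a
square at $u$ and the anchor $\{v\}$. By the second consequence and stability,
$L^{1,2}\in\G^*$. This graph contains two copies of $J_s$ sharing $v$. There
is a path from the first copy of $u$ to $v$ that runs through $Z$ and the
second copy of $J$. Contracting this path to an edge shows that $J$ with the
edge $\{u,v\}$ added is good. Every connected graph arises from $K_1$ by
adding pendant vertices and edges, so every connected graph is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flexible}]
By Lemma~\ref{lem:notheta}, the graphs of $\G$ exclude the planar graphs
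$t\Theta_1,t\Theta_2,t\Theta_3$ for some $t$. They therefore have bounded
treewidth. By Lemma~\ref{lem:EP}, every $Y\in\G$ has a vertex set $A_0$ of
bounded size such that $Y\sm A_0$ is thin.

Assign to each non-chordal component $D$ of $Y\sm A_0$ the type of
$Y[A_0\cup V(D)]$ with boundary $A_0$. Call $D$ \emph{rare} if its type is
assigned to fewer than $d$ components, where $d$ is given by (M3). Let $A$
consist of $A_0$ and one vertex from the hole of every rare component. By
(M1), $|A|$ is bounded. By Lemma~\ref{lem:thin}, the non-chordal components of
$Y\sm A$ are exactly the non-chordal components of $Y\sm A_0$ that are not
rare. By (M3), replacing each of these by $p$ copies preserves membership in
$\G$. In other words, $Y_0\cup\bigcup_iL_i^{p,1}\in\G$ for all $p$. Enlarge
the anchor of every $L_i$ to $V(Y_0)$ and apply Lemma~\ref{lem:simul}.
\end{proof}

\subsection{The algorithm for flexible classes}

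The \emph{template} of a flexible pair $(Y,A)$, with $A$ ordered, is the pair
$(\tau_0,\R)$ defined as follows. The type $\tau_0$ is that of $Y_0$ with
boundary $A$. The set $\R$ consists of the types of the openings of the rings
$L_i$, with boundary $(A,r,r^+)$. By (M1), there are finitely many templates
with $|A|\le a$. Their list depends only on $\F$ and is built into the
algorithm.

Fix an input graph $G$, an ordered set $A\subseteq V(G)$, and a template
$(\tau_0,\R)$ for boundary size $|A|$. A \emph{certificate} on a set
$X\subseteq V(G)\sm A$ consists of partial maps $f_1,f_2,f_3\colon X\to X$, a
set of \emph{entries} and a set of \emph{exits} in $X$, and a \emph{tag} in
$\R\cup\{0\}$ for every vertex of $X$. It must satisfy five conditions. The
first four are as follows.
\begin{itemize}
\item[(C1)] The map $(u,i)\mapsto\{u,f_i(u)\}$ is a bijection from the pairs
where it is defined onto $E(G[X])$. Adjacent vertices have the same tag.
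\item[(C2)] If $i\ge2$ and $f_i(u)$ is defined, then $f_i(u)=f_j(f_1(u))$ for
some $j$. This index is unique by (C1), and we denote it by $j_i(u)$.
\item[(C3)] At an exit, only $f_1$ is defined. Moreover, $f_1$ maps the exits
bijectively onto the entries.
\item[(C4)] The edges $\{u,f_1(u)\}$ such that $u$ is not an exit form a
forest $T$ on $X$.
\end{itemize}
Each tree of $T$ has exactly one vertex that is an exit or at which $f_1$ is
undefined. We root the tree there, so that $f_1$ gives the parent of every
other vertex. The \emph{label} of $u$ records $N_G(u)\cap A$, the tag of $u$,
whether $u$ is an entry or an exit, which values $f_i(u)$ are defined, and the
indices $j_i(u)$.

Each labeled tree is \emph{decoded} into a graph. Let $\hat f_1(u)$ be the
parent of $u$. If the root is an exit, let $\hat f_1$ map it to a new vertex
$r^+$. From the root downwards, set
$\hat f_i(u)=\hat f_{j_i(u)}(\hat f_1(u))$ whenever $j_i(u)$ is defined. The
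decoded graph consists of $G[A]$, the vertices of the tree, the vertex $r^+$
if present, the edges $\{u,\hat f_i(u)\}$, and the edges to $A$ given by the
labels. The last condition is the following.
\begin{itemize}
\item[(C5)] The trees with tag $0$ contain no entry or exit, and the union of
$G[A]$ and their decoded graphs has type $\tau_0$. Every tree with a tag
$\tau\in\R$ is rooted at an exit and has exactly one entry $r$, and its
decoded graph with boundary $(A,r,r^+)$ has type $\tau$.
\end{itemize}

\begin{lemma}\label{lem:cert}
If $X$ has a certificate, then $G[A\cup X]\in\G$. Conversely, if
$(G[A\cup X],A)$ is a flexible pair with template $(\tau_0,\R)$, then $X$ has
a certificate.
\end{lemma}

\begin{proof}
Consider a certificate. By induction from the roots, $\hat f_i(u)$ is defined
exactly when $f_i(u)$ is, and the two agree once the vertex $r^+$ of each tree
is identified with the image under $f_1$ of its root. By (C1), these
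identifications turn the union of the decoded graphs into $G[A\cup X]$. By
(C1), (C3), and (C5), they follow a tag-preserving permutation of the trees
with non-zero tags.

Take a flexible pair with template $(\tau_0,\R)$, with its graph $Y_0$. For
each $\tau\in\R$, fix one of its rings $L_\tau$ whose opening has type $\tau$.
Replace the part of $G[A\cup X]$ with tag $0$ by $Y_0$, and replace every
decoded graph with tag $\tau$ by the opening of $L_\tau$. The result is a
union of $Y_0$ and graphs $L_\tau(\sigma_\tau)$. It is in $\G$ by flexibility
and Lemma~\ref{lem:shorten}. By (M2), $G[A\cup X]\in\G$.

For the converse, take a perfect elimination ordering of every chordal
component of $G[X]$. Each vertex $u$ has at most three later neighbors; call
them $f_1(u),f_2(u),f_3(u)$ in order. Give these components the tag $0$.

The opening of a non-chordal component $D_i$ consists of two connected chordal
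graphs glued at $c$, so it is connected and chordal. It has no clique on five
vertices, and no vertex is adjacent to both $r$ and $r^+$. Define the maps in
the same way from a perfect elimination ordering that ends in $r^+$, reading
the value $r^+$ as $r$. By Lemma~\ref{lem:thin}, the opening remains connected
when $r^+$ is deleted. Hence the penultimate vertex is the only one whose
first later neighbor is $r^+$. Declare it an exit, declare $r$ an entry, and
tag $D_i$ with the type of the opening of $L_i$.

Conditions (C1), (C3), and (C4) hold by construction, and (C2) holds because
later neighbors form a clique. Decoding returns $Y_0$ and the openings of the
rings $L_i$, which gives (C5).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algo}]
We try all $n^{\Oh(1)}$ choices of an ordered set $A$ with $|A|\le a$ and of a
template. By Lemma~\ref{lem:cert}, it suffices to find, for each choice, a set
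$X$ of maximum weight that has a certificate.

\medskip\noindent\emph{Local conditions.}
Condition (C5) is an MSO property of the labeled forest. Indeed, $\hat f_i(u)$
is found by following the pointers $(u,i)\mapsto(\hat f_1(u),j_i(u))$ until
the second coordinate is $1$, and this is a reachability condition. So the
edges of the decoded graphs are MSO-definable, and the sentences given by (M1)
translate into sentences about the forest. The vertices of $A\cup\{r^+\}$ are
handled by a finite case distinction.

Add to each label a state of the automaton given by (M4), and record the maps
$f_i$ by orienting and numbering the edges of $G[X]$. All conditions except
(C4) can now be checked with a constant number of capped counters per vertex
and a constant number of global capped counters. The counters at $u$ count its
incident edges according to their orientation, their number, and the label of
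the other end. They also count the triangles that witness (C2) at $u$. The
global counters count the roots in each state.

\medskip\noindent\emph{Dynamic programming.}
Take a nice tree decomposition of $G\sm A$ of width $\Oh(\tw)$. We count an
edge or a triangle when the first of its vertices is forgotten; just before
that, it lies in the bag. A partial certificate at a node with bag $B$
specifies $X$, the labels, and the oriented numbered edges on the vertices
introduced at or below the node. We require that all out-degrees are at most
three, that the local conditions hold at the forgotten vertices, and that the
edges of $T$ with a forgotten end form a forest $T_1$.

The \emph{signature} of a partial certificate consists of $X\cap B$, the
labels and counters of its vertices, the oriented numbered edges of
$G[X\cap B]$, and the global counters. As $G[X\cap B]$ has at most $3|B|$
edges, there are $2^{\Oh(\tw)}$ signatures. Apart from (C4), partial
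certificates with the same signature have the same valid extensions.

\medskip\noindent\emph{Acyclicity.}
We proceed as in~\cite{Rank,RepSets}. For a forest $T'$, let
$W(T')\subseteq\mathrm{GF}(2)^B$ be spanned by the vectors $e_u+e_v$ such that
$u,v\in B$ are connected in $T'$. Let $\xi(T')$ be the exterior product of a
basis of $W(T')$, which is a vector with $2^{|B|}$ coordinates. Suppose that
the remaining edges of $T$ in an extension form a forest $T_2$. The forests
$T_1$ and $T_2$ are edge-disjoint and meet only in $B$. Their union has a
cycle exactly when they have non-empty edge subsets with the same vertices of
odd degree. Therefore
\[
T_1\cup T_2\text{ is a forest}
\iff W(T_1)\cap W(T_2)=\{0\}
\iff \xi(T_1)\wedge\xi(T_2)\ne0 .
\]
For each signature, we scan the generated partial certificates by
non-increasing weight. We keep one only if its vector $\xi(T_1)$ is
independent of the vectors already kept, so at most $2^{|B|}$ are kept. A
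discarded vector is a sum of kept vectors whose certificates are at least as
heavy. If its product with $\xi(T_2)$ is non-zero, so is the product of one of
the summands. Thus the optimum is preserved.

Each table is generated from the reduced tables of the children. We try all
local choices at an introduce node, update the counters and $T_1$ at a forget
node, and combine all compatible pairs at a join node, discarding invalid
results. This takes time $2^{\Oh(\tw)}\polyn$. At the root, whose bag is
empty, we check the global counters.
\end{proof}

\section{Superexponential lower bounds}\label{sec:lower}

We call a problem \emph{hard} if, under the \ETH, it has no algorithm in time
$2^{o(w\log w)}\polyn$ on graphs of treedepth at most $w$. Treewidth is at
most treedepth, so a hard problem has no algorithm in time
$2^{o(\tw\log\tw)}\polyn$ either.

\begin{lemma}\label{lem:hard}
Let $L$ be a ring with anchor $Q$, and let $\omega\ge1$ and $M\ge h$ be
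integers such that
\begin{equation}\label{eq:yes}
L^{p,1}+pK_\omega\in\G\qquad\text{for all }p\ge1 .
\end{equation}
\begin{itemize}
\item[(a)] If $L^{M,M}\notin\G$ and $L^{M,1}+MK_{\omega+1}\notin\G$, then \pb
with $|Q|$ prescribed undeletable vertices is hard.
\item[(b)] If $MK_{\omega+1}\notin\G$ and
$(L^{M,M}\sm D)+|D|K_{\omega+1}+MK_\omega\notin\G$ for every $D\subseteq Q$,
then \pb is hard.
\end{itemize}
\end{lemma}

\subsection{The general construction}

We first construct the permutations that represent truth assignments.

\begin{lemma}\label{lem:code}
For fixed $M$ and large $b$, one can construct in time $2^{\Oh(b\log b)}$ a
set $\Pi$ of $2^g$ permutations of $[b]$, where $g=\Theta(b\log b)$, such that
$\rho^{-1}\pi$ has a cycle of length at least $M$ for all distinct
$\pi,\rho\in\Pi$.
\end{lemma}

\begin{proof}
A permutation with $s$ cycles can be written in at least $s!$ ways as an
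ordering of $[b]$ cut into intervals. There are fewer than $2^b\,b!$ such cut
orderings. Hence at most $2^b\,b!/\lceil b/M\rceil!$ permutations have all
their cycles shorter than $M$. A greedy choice gives at least
$\lceil b/M\rceil!/2^b$ permutations with the required property. Round their
number down to a power of two.
\end{proof}

We reduce from \textsc{3-Sat} with $N$ variables, where each clause has at
most three literals and each variable occurs in at most three clauses. By the
Sparsification Lemma~\cite{IPZ} and the usual splitting of variables, the \ETH
rules out time $2^{o(N)}$ for this problem. Let $b=\lceil N^{0.05}\rceil$, and
take $\Pi$ and $g$ from Lemma~\ref{lem:code}.

Partition the clauses into $\lceil N^{0.1}\rceil$ \emph{batches} of
$\Oh(N^{0.9})$ clauses each. Classify the variables by the set of batches in
which they occur. This gives $\Oh(N^{0.3})$ classes. Split every class into
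\emph{groups} of $g$ variables, completing its last group with dummy
variables. A group \emph{belongs} to the batches that define its class. There
are $\Oh(N/g)$ groups, and $\Oh(N^{0.9}/g)$ of them belong to any one batch.
We identify the truth assignments of each group with the elements of $\Pi$.

\medskip\noindent\textbf{The graph of options}. We define an auxiliary graph
$\Gamma$. Its vertices are called \emph{options}, and they are partitioned
into cliques called \emph{columns}. For every group and every batch to which
it belongs, we create a \emph{register} of $b$ columns, in which column $j$
has the options $(1,j),\dots,(b,j)$. Choosing an option $(\pi(j),j)$ in every
column $j$ describes a map $\pi\colon[b]\to[b]$.

To \emph{forbid} a set $O$ of register options, we add a \emph{guard column}
$\{o'\mid o\in O\}$ and the edges $\{o,o'\}$ for $o\in O$. We forbid the
following sets.
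\begin{itemize}
\item For every register and every map $[b]\to[b]$ outside $\Pi$, we forbid
the $b$ options that describe this map.
\item For every clause, consider the at most three groups containing its
variables. For every assignment of these groups that falsifies the clause, we
forbid the at most $3b$ options that describe it in the registers of the batch
of the clause.
\end{itemize}
A \emph{selection} is an independent set of $\Gamma$ with one option in every
column. A choice of one option in every register column extends to a selection
exactly when it contains no forbidden set. Hence the formula is satisfiable if
and only if there is a selection in which, for each group, all its registers
describe the same permutation.

\medskip\noindent\textbf{The instance}. Start with the graph $L[Q]$. For every
option $o$, add a \emph{gadget} consisting of $3M$ disjoint copies of
$K_\omega$ and two further sets $U_o$ and $U'_o$, of $|U|$ and $|U'|$
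vertices. Every gadget has $z=3M\omega+|U|+|U'|$ vertices. Make the gadgets of
adjacent options complete to each other.

Order the registers of each group, and call two consecutive ones $(R,R')$ a
\emph{link}. For each link, add \emph{separator vertices}
$r_1,\dots,r_b,c_1,\dots,c_b$. Join every $r_i$ to $N_L(r)\cap Q$ and every
$c_j$ to $N_L(c)\cap Q$. For each option $o=(i,j)$ of $R$, turn $U_o$ into a
copy of $L[U]$, attached to $Q,r_i,c_j$ as $U$ is attached to $Q,r,c$. For
each option $o=(i,j)$ of $R'$, do the same with $U'_o$ and $U'$. Sets $U_o$
and $U'_o$ not used by a link receive no further edges.

Suppose that $R$ and $R'$ describe permutations $\pi$ and $\rho$. Then
\begin{equation}\label{eq:link}
\text{$Q$, the separator vertices, and the chosen copies of $U$ and $U'$ form
$L(\rho^{-1}\pi)$.}
\end{equation}
Indeed, the $j$-th copy of the opening has $r_{\rho(j)},c_j,r_{\pi(j)}$ in the
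roles of $r,c,r^+$.

The graph $G$ consists of $3M$ copies of this construction, called
\emph{rounds}, and $\ell+M$ \emph{spare} copies of $L$. All of them share $Q$
and are otherwise disjoint. The budget is
\[
\ell=z\sum_{\kappa}(|\kappa|-1),
\]
where $\kappa$ ranges over the columns of all rounds. In case~(a), the
vertices of $Q$ are undeletable.

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
The graph $G$ is constructed in time $2^{\Oh(b\log b)}N^{\Oh(1)}=2^{o(N)}$. To
bound its treedepth, delete $Q$ and the $\Oh(bN/g)=\Oh(N/\log N)$ separator
vertices. Each remaining component lies in a spare copy of $L$ or in the
gadgets of one batch of one round. In the latter case, delete the
$\Oh(b^2N^{0.9}/g)=\Oh(N^{0.95})$ vertices of the register gadgets. Each
remaining component lies in one guard column and has $\Oh(b)$ vertices. Thus
$G$ has treedepth $\Oh(N/\log N)$. It remains to prove that the formula is
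satisfiable if and only if $(G,\ell)$ has a solution.

Suppose that the formula is satisfiable. In every round, take a selection that
describes a satisfying assignment, and delete the gadgets of all other
options. This deletes $\ell$ vertices, none of them in $Q$.
By~\eqref{eq:link}, what remains is a disjoint union of some $L^{p,1}$, copies
of $K_\omega$, and isolated vertices. It is in $\G$ by~\eqref{eq:yes}.

Conversely, let $S$ be a solution and let $Y=G\sm S$. For a column $\kappa$,
let $y_\kappa$ be the number of vertices of $Y$ in its gadgets. Let $\delta$
be the number of vertices of $S$ outside all gadgets. The inequality
$|S|\le\ell$ reads
\begin{equation}\label{eq:budget}
\delta+\sum_\kappa(z-y_\kappa)\le0 .
\end{equation}
Call $\kappa$ \emph{full} if $y_\kappa\ge z$. In a full column, one
\emph{main} gadget contains all but fewer than $M$ of the surviving vertices.
Otherwise, since $z\ge3M$, the gadgets could be split into two families with
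at least $M$ surviving vertices each, and $Y$ would contain $K_{M,M}$. Call
the surviving vertices of a full column outside its main gadget \emph{strays}.

If a full column has $s_\kappa$ strays, then $y_\kappa\le z+s_\kappa$, and its
main gadget has lost at most $s_\kappa<M$ vertices. So at least $2M$ of its
copies of $K_\omega$ are intact, and each stray extends a different one to a
$K_{\omega+1}$. Let $s$ be the total number of strays. We have found
$sK_{\omega+1}$ in the columns that contain strays. This implies $s<M$. In
case~(b) this is immediate, and in case~(a) we also use that $Q$ and $M$ spare
copies of $L$ survive.

By~\eqref{eq:budget}, $\delta$ plus the number of columns that are not full is
at most $s$. Call a column \emph{clean} if it is full and has no strays, that
is, if its surviving vertices form exactly one gadget. Then $\delta$ plus the
number of columns that are not clean is at most $2s<2M$. Hence there are $M$
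rounds in which all columns are clean and all separator vertices survive.
Since $Y$ has no $K_{M,M}$, the surviving gadgets of each of these rounds
define a selection.

Assume that the formula is unsatisfiable. Then each of these $M$ rounds has a
link whose registers describe distinct elements of $\Pi$. Let $D=S\cap Q$.
By~\eqref{eq:link} and Lemmas~\ref{lem:code} and~\ref{lem:shorten}, these
links yield $L^{M,M}\sm D$ as a minor of $Y$. In case~(a) we have
$D=\emptyset$, a contradiction. In case~(b) we have $|D|\le\delta\le s$, so
the columns with strays supply $|D|K_{\omega+1}$. Any clean column supplies
$MK_\omega$. These three models are pairwise disjoint, again a contradiction.
\end{proof}

\subsection{The reduction from maximal transversals}

The next lemma transfers lower bounds from connected collections to arbitrary
ones.

\begin{lemma}\label{lem:transfer}
Let $\F'$ be a maximal transversal of $\F$, and let $\gamma\ge0$ be a fixed
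integer. Given $G$ and $k\le|V(G)|$, one can compute in polynomial time a
graph $G^*$ and an integer $k^*$ such that
\[
\mm_{\F'}(G)\le k\ \Rightarrow\ \mm_\F(G^*)\le k^*
\qquad\text{and}\qquad
\mm_{\F'}(G)>k\ \Rightarrow\ \mm_\F(G^*)>k^*+\gamma .
\]
The graph $G^*$ is a disjoint union of copies of $G$ and of graphs with at
most $h$ vertices.
\end{lemma}

\begin{proof}
Let $W$ be the disjoint union of those components of graphs of $\F$ that lie
in $\exc(\F')$. We claim that $h(W+J)\notin\G$ for every $J\in\F'$. Otherwise,
every $H\in\F$ has a component that is not a minor of $W+J$. These components
form a transversal $\F''$. By the choice of $W$, none of them lies in
$\exc(\F')$, so $\exc(\F')\subseteq\exc(\F'')$. The graph $J$ shows that this
inclusion is strict, contradicting maximality.

Let $t=(k+1)h|\F'|+\gamma+1$, $k^*=tk$, and $G^*=tG+(k^*+\gamma+h)W$. The
first implication holds because $\exc(\F')\subseteq\G$ is closed under
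disjoint unions. For the second, consider a solution of size at most
$k^*+\gamma$. It leaves $h$ copies of $W$ intact. By the claim, fewer than
$h|\F'|$ copies of $G$ retain a minor in $\F'$. Therefore
\[
(t-h|\F'|)\cdot\mm_{\F'}(G)\le tk+\gamma<(t-h|\F'|)(k+1),
\]
and $\mm_{\F'}(G)\le k$.
\end{proof}

\section{The dichotomies}\label{sec:proofs}

By Proposition~\ref{prop:known} and Lemma~\ref{lem:transfer}, the \ETH rules
out time $2^{o(\tw)}\polyn$ for every collection.
Proposition~\ref{prop:known} also gives the superexponential upper bounds in
Theorems~\ref{thm:connected} and~\ref{thm:single}. It remains to prove the
single-exponential upper bounds and the superexponential lower bounds.

\subsection{Connected collections}

\begin{lemma}\label{lem:covers}
Let $\F$ be connected. Then $\G$ is closed under triangular covers if and only
if
\begin{itemize}
\item[(i)] every graph of $\G$ is thin, and
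\item[(ii)] $L^{1,m}\in\G$ for every $m$ and every ring $L\in\G$ with empty
anchor.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\G$ is closed under triangular covers. If $L$ has an empty
anchor, the natural projection makes $L^{1,m}$ a triangular cover of $L$,
because $r$ and $c$ are non-adjacent and no edge joins $U$ to $U'$. This
gives~(ii).

If (i) fails, then by (ii) and Lemma~\ref{lem:dumbbell}, $\G$ contains the
dumbbell, and hence $\Theta_1$. On the set $\mathbb{Z}_h^2$, consider the
permutations $\alpha(i,j)=(i,j+1)$ and $\beta(i,j)=(j,i)$. For every element
$x$, add a path of length four from $x$ to $\alpha(x)$ and another from $x$ to
$\beta(x)$, using a $4$-cycle when the ends coincide. This graph is a
triangular cover of $\Theta_1$. Contracting the cycles that come from $\alpha$
shows that it has a $K_h$ minor, a contradiction.

Conversely, assume (i) and (ii), and let $\tilde J$ be a triangular cover of
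$J\in\G$. We may assume that both graphs are connected. We claim that the
preimage of a connected chordal induced subgraph $J'$ of $J$ induces a
disjoint union of copies of $J'$, each mapped isomorphically. This is clear
for a single vertex. Otherwise, let $v$ be a vertex whose neighborhood $K$ in
$J'$ is a clique, and apply induction to the connected graph $J'\sm\{v\}$. In
the preimage of $J'$, the neighbors of a preimage of $v$ form a clique mapped
onto $K$. So they form the copy of $K$ in one copy of $J'\sm\{v\}$. Each
vertex of a copy of $K$ has exactly one neighbor mapped to $v$, and the claim
follows.

If $J$ is chordal, the claim gives $\tilde J\cong J$. Otherwise $J$ is a ring
as in Lemma~\ref{lem:thin}. The claim, applied to its two sides, shows that
$\tilde J\cong J(\sigma)$ for some $\sigma$. As $\tilde J$ is connected, it is
isomorphic to some $J^{1,m}$, which is in $\G$ by~(ii).
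\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Recall that $\G$ is closed under disjoint unions. If (i) and (ii) of
Lemma~\ref{lem:covers} hold, then $(Y,\emptyset)$ is flexible for every
$Y\in\G$, and Lemma~\ref{lem:algo} applies.

Otherwise $\G$ is not stable. This follows from Lemma~\ref{lem:notheta} if (i)
fails, and from the definition if (ii) fails. By Lemma~\ref{lem:shorten},
there are a ring $L$ and $M\ge h$ such that $L^{p,1}\in\G$ for all $p$ and
$L^{M,M}\notin\G$. Let $\omega$ be the largest integer with $K_\omega\in\G$.
Then~\eqref{eq:yes} and the hypotheses of Lemma~\ref{lem:hard}(b) hold, so the
problem is hard.
\end{proof}

\subsection{A single excluded graph}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We distinguish three cases.

\medskip\noindent\textsl{Case 1: some component of $H$ is not a minor of the
\banner.} Choose such a component $H'$ that is maximal in the minor order.
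Then $\{H'\}$ is a maximal transversal. We observe that every connected common
minor of $\Theta_1$ and $\Theta_3$ is a minor of the \banner. Indeed, no two
of its cycles share an edge. If it has five vertices, it is therefore a
subgraph of $K_{2,3}$ minus an edge, which is the \banner. If it has fewer, it
is a subgraph of $C_4$ or of a triangle with a pendant edge. It follows that
$\exc(\{H'\})$ contains $\Theta_1$ or $\Theta_3$. So condition~(i) of
Lemma~\ref{lem:covers} fails for $\{H'\}$, and hardness follows from the
previous proof and Lemma~\ref{lem:transfer}.

\medskip\noindent\textsl{Case 2: all components are minors of the \banner, and
one of them is $P_5$.} Let $s\ge1$ be the number of components with five
vertices. Let $L$ be the ring consisting of a $4$-cycle and an anchor $Q$ of
$s-1$ vertices, each adjacent to the whole cycle. Take $\omega=4$ and $M=h$.
In $L^{p,1}+pK_4$, every connected subgraph with at least five vertices meets
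$Q$. So this graph excludes $H$, and~\eqref{eq:yes} holds.

Clearly $MK_5$ contains $H$. Let $D\subseteq Q$, and consider
$(L^{M,M}\sm D)+|D|K_5+MK_4$. Each vertex of $Q\sm D$, together with its own
cycle of $L^{M,M}\sm Q$, gives a \banner minor, and so does each $K_5$. This
makes $s-1$ disjoint \banner minors. Another cycle contains $P_5$, and the
copies of $K_4$ accommodate the smaller components of $H$. Thus
Lemma~\ref{lem:hard}(b) applies.

\medskip\noindent\textsl{Case 3: all components are minors of the \banner, and
none is $P_5$.} By Lemmas~\ref{lem:flexible} and~\ref{lem:algo}, it suffices
to show that $\G$ is stable. Given a ring $L$ and a model of $H$ in $L^{p,m}$,
we construct a model in $L^{pm+h,1}$.

Let $C$ be the component of $L\sm Q$ containing $r$ and $c$. Shortest
$(r,c)$-paths in the two sides form a hole of $C$. Call a vertex of $L^{p,m}$
\emph{central} if it is a copy of a vertex of $C$. The non-central vertices
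induce the same graph as $L^{pm,1}$ without its copies of $C$. We keep the
models of the components of $H$ that use no central vertex. We give every
other component $H'$ a new model, using one of the $h$ additional copies of
$C$. Note that a connected graph with a hole and a vertex outside it has a
\banner minor.

If the model of $H'$ has both central and non-central vertices, then it
contains a vertex $v\in Q$ with a neighbor in $C$. The vertex $v$ and the new
copy of $C$ contain the \banner, and hence $H'$, as a minor. If the model has
only central vertices, then $H'$ is a minor of $C^{1,m}$. Either $C$ has a
\banner minor or $C$ is a cycle. In the latter case $H'$ is a path or a cycle,
so by our hypothesis it has at most four vertices. In both cases $H'$ is a
minor of $C$.
\end{proof}

\subsection{Arbitrary collections}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $\G$ is stable, apply Lemmas~\ref{lem:flexible} and~\ref{lem:algo}.
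Otherwise there is a ring $L$ such that $L^{p,1}\in\G$ for all $p$, while
$L^{M,M}\notin\G$ for all large $M$. Condition~\eqref{eq:yes} holds for
$\omega=1$, because $L^{p,1}+pK_1$ is a subgraph of $L^{2p,1}$. It fails for
$\omega\ge h$. Take the largest $\omega$ for which it holds. Then
$L^{M,1}+MK_{\omega+1}\notin\G$ for all large $M$, so
Lemma~\ref{lem:hard}(a) applies. Give weight $\ell+1$ to the vertices of $Q$
and weight one to all others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The lower bound follows from Theorem~\ref{thm:connected} and
Lemma~\ref{lem:transfer}. Suppose now that $\exc(\F')$ is closed under
triangular covers for every maximal transversal $\F'$. By
Lemma~\ref{lem:covers}, no transversal defines a class containing $K_{2,3}$.
So some $H\in\F$ has only components that are minors of $K_{2,3}$. This graph
is planar, and hence $\G$ has bounded treewidth.

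Apply Lemma~\ref{lem:EP} once for each graph of $\F$. We obtain a constant
$\gamma$ such that every graph of $\G$ is at most $\gamma$ vertex deletions
away from $\exc(\F')$ for some transversal $\F'$. We may take $\F'$ to be
maximal. Therefore
\[
\mm_\F(G)\le\min_{\F'}\mm_{\F'}(G)\le\mm_\F(G)+\gamma,
\]
where $\F'$ ranges over the maximal transversals. By
Theorem~\ref{thm:connected}, the minimum can be computed in time
$2^{\Oh(\tw)}\polyn$.
\end{proof}

\section{Conclusions and further research}\label{sec:concl}

We have extended the dichotomy of~\cite{III} from one connected graph to all
connected collections and to all single graphs. For arbitrary collections, we
have classified the weighted problem and the unweighted problem with constant
additive error. Computing the exact unweighted optimum is a different question
from the weighted one, as the following example shows.

\begin{proposition}\label{prop:example}
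There is a collection $\F$ such that $\exc(\F)$ is not stable, but \pb is
solvable in time $2^{\Oh(\tw)}\polyn$.
\end{proposition}

\begin{proof}
Let $\G_1$ consist of the minors of the graphs $K_5+pC_4$. Let $\G_2$ consist
of the graphs $J+J'$ such that $|V(J)|\le4$ and $J'$ has maximum degree at
most two after deleting at most one vertex. The class $\G=\G_1\cup\G_2$ is
minor-closed, so it equals $\exc(\F)$ for some collection $\F$~\cite{GMXX}. As
$K_5+C_8\notin\G$, the ring $K_5+C_4$ with anchor $V(K_5)$ shows that $\G$ is
not stable.

To find a largest induced subgraph of $G$ in $\G_2$, we guess $J$ and the
exceptional vertex, and delete the neighbors of $J$. On the remaining vertices
we solve \textsc{$\{K_{1,3}\}$-M-Deletion}, which takes single-exponential
time. We also test the solution $N_G(X)$ for every set $X$ of five vertices.

One of these candidates is optimal. Indeed, let $S$ be an optimal solution
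with $G\sm S\notin\G_2$. Then $G\sm S=J+J'$, where $|V(J)|=5$ and $J'$ has
maximum degree at most two. Either $S=N_G(V(J))$, or some $v\in S$ has no
neighbor in $J$. In the latter case, restoring $v$ and deleting one vertex of
$J$ gives an equally large induced subgraph in $\G_2$.
\end{proof}

It remains open whether the exact unweighted problem has complexity either
$2^{\Theta(\tw)}\polyn$ or $2^{\Theta(\tw\log\tw)}\polyn$ for every
collection. By Theorems~\ref{thm:weighted} and~\ref{thm:additive}, only the
unstable classes that satisfy the covering condition of
Theorem~\ref{thm:additive} need to be considered. It would also be interesting
to know whether covers govern the topological minor version of the problem.
Thinness cannot play the same role there, since deletion to subcubic graphs is
single-exponential~\cite{II}.

\end{document}
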